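\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\title{The birational linearisation problem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every positive characteristic there are linearly reductive groups of polynomial automorphisms that no birational change of coordinates makes linear. In odd characteristic this happens for a single automorphism of order $4$ of $\A^n$, for every $n\geq4$, and such automorphisms fall into infinitely many conjugacy classes of the Cremona group. Moreover, our examples of order $4$ on $\A^4$ have no lift of finite order to characteristic zero.
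\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplest actions of an algebraic group on the affine space $\A^n$ are the linear ones. Kambayashi conjectured that every action of a linearly reductive group becomes linear after a polynomial change of coordinates \cite{Kam79}. This is false. In characteristic zero, counterexamples were found by Schwarz \cite{Sch89}, and for finite groups by Masuda, Moser-Jauslin and Petrie \cite{MMP91}. In positive characteristic they were found by Asanuma \cite{Asa94}.

A weaker form of the conjecture allows birational changes of coordinates. Following Popov, who proposed to study the birational counterparts of the classical problems on $\Aut(\A^n)$ and did so in characteristic zero \cite{Pop11}, we consider conjugacy in the Cremona group. We call a subgroup of $\Bir(\PP^n)$ \emph{linearisable} if it is conjugate to a subgroup of $\PGL_{n+1}(k)$, and \emph{stably linearisable} if its product with the trivial action on some $\A^m$ is linearisable. The birational linearisation problem asks whether every linearly reductive subgroup of $\Aut(\A^n)$ is linearisable in this sense.

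The classical constructions are close to linear from this point of view. Those of \cite{Sch89,MMP91} are equivariant vector bundles over representations, and these are trivial near the origin. Those of \cite{Asa94} are actions of tori, which have rational cross-sections and are therefore stably linearisable (compare \cite[\S2]{Pop11}). Gupta's counterexample $X\times\A^1\simeq\A^4$ to cancellation \cite{Gup14} gives automorphisms of finite order with fixed locus $X\not\simeq\A^3$, but they are linearisable because $X$ is rational. Petitjean has obstructed a local form of birational linearity for torus actions on certain rational affine threefolds other than $\A^3$ \cite{Pet15}.

In this paper, we answer the problem in the negative in every positive characteristic. The field $k$ is algebraically closed of characteristic $p>0$. If $p$ is odd, the smallest counterexample we find is a cyclic group of order $4$ acting on $\A^4$.

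\begin{Thm}\label{thm:cyclic}
Suppose that $p$ is odd. Let $n\geq4$, and let $N\geq4$ be an even integer prime to $p$. Then $\Aut(\A^n)$ contains infinitely many elements of order $N$ that are pairwise non-conjugate in $\Bir(\PP^n)$, and none of which is linearisable.
\end{Thm}

The examples are explicit. For $n=4$, choose an integer $r\geq7$ prime to $p$ and a primitive $N$-th root of unity $\zeta$. The hypersurface
\[
\{(x,y,z,t,u)\in\A^5\mid xy=z^{p^2}+t^{pr}+t\}
\]
is isomorphic to $\A^4$ by \cite{Asa87}, and the automorphism is
\begin{equation}\tag{$\ast$}\label{eq:example}
(x,y,z,t,u)\longmapsto(y,x,z,t,\zeta u).
\end{equation}

For groups of positive dimension we obtain examples in all characteristics $p>0$, and adding variables does not linearise them. For an integer $\ell\geq2$ prime to $p$, let $G_\ell=T\rtimes\Z/\ell\Z$, where $T$ is the diagonal torus of $\SL_\ell$ and $\Z/\ell\Z$ permutes its entries cyclically. This group is linearly reductive.

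\begin{Thm}\label{thm:stable}
Let $\ell\geq2$ be prime to $p$. There exist
\begin{enumerate}
\item an action of $G_\ell$ on $\A^{\ell+2}$, and
\item an action of $\SL_\ell\times\SL_\ell$ on $\A^{\ell^2+\ell+1}$,
\end{enumerate}
neither of which is stably linearisable.
\end{Thm}

\begin{Cor}\label{cor:allp}
For every $p>0$ and every $n\geq5$, and also for $n=4$ if $p$ is odd, the group $\Aut(\A^n)$ has a linearly reductive subgroup that is not stably linearisable.
\end{Cor}

Both theorems rest on fixed loci that are neither ruled nor stably rational. Fixed divisors are a classical invariant of birational involutions \cite{BB00,Pro13}. The action induced on a divisor fixed by a subgroup was used in the plane by Blanc \cite{Bla11}, and in higher dimension by Kresch and Tschinkel, under the name of incompressible divisors \cite{KT22}. We use a version of this idea in terms of valuations, which needs neither resolution of singularities nor weak factorisation.

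Our method does not decide the cases of involutions, of elements of odd order, or of dimension three. It says nothing about characteristic zero, and the last result shows that the examples cannot be transported there.

\begin{Thm}\label{thm:lift}
Suppose that $p$ is odd, and let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$. For $N=4$, the automorphism \eqref{eq:example} of $\A^4_k$ is not the reduction of an $R$-automorphism of $\A^4_R$ of finite order.
\end{Thm}

\section{First steps}

A \emph{function field} is a finitely generated extension of $k$. Isomorphisms, valuations and derivations of function fields are taken over $k$. A function field is \emph{ruled} if it is of the form $Y(\xi)$, with $Y\supset k$ and $\xi$ transcendental over $Y$.

\subsection{Valuations}

\begin{Def}
Let $K$ be a function field and $g$ an automorphism of $K$.
\begin{enumerate}
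\item A discrete valuation $\nu$ of $K$, with ring $\OO_\nu$ and residue field $k(\nu)$, is \emph{divisorial} if $\trdeg_kk(\nu)=\trdeg_kK-1$. In this case $k(\nu)$ is a function field.
\item We say that $g$ \emph{fixes} $\nu$ if it preserves $\OO_\nu$ and acts trivially on $k(\nu)$.
\item The pair $(K,g)$ is \emph{split} if $K=K'(\xi)$, where $K'\supset k$ is a $g$-stable subfield, $\xi$ is transcendental over $K'$, and $g(\xi)\in k^*\xi$.
\end{enumerate}
\end{Def}

We need two classical results.

\begin{Thm}[Ruled residue theorem, \cite{Ohm83}]\label{thm:ohm}
Let $F$ be any field and $\nu$ a valuation of a simple transcendental extension $F(\xi)$. Let $\kappa$ be the residue field of $\nu|_F$. If the residue field of $\nu$ is transcendental over $\kappa$, then it is a simple transcendental extension of a finite extension of $\kappa$.
\end{Thm}

\begin{Thm}[{\cite[Proposition 3]{Abh56}}]\label{thm:abh}
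Let $R_0$ be a regular local ring of dimension $d\geq2$. Let $\nu$ be a valuation of its fraction field that dominates $R_0$, and whose residue field has transcendence degree $d-1$ over that of $R_0$. Define $R_{i+1}$ as the local ring, at the centre of $\nu$, of the blow-up of the maximal ideal of $R_i$. Then $R_i=\OO_\nu$ for some $i$.
\end{Thm}

\begin{Lem}\label{lem:horizontal}
Let $K=K'(\xi)$ be a function field, with $\xi$ transcendental over $K'$. Let $\nu$ be a divisorial valuation of $K$ such that $k(\nu)$ is not ruled.
\begin{enumerate}
\item\label{hor1} The valuation $\nu$ is trivial on $K'$, so it is given by a closed point of $\PP^1_{K'}$.
\item\label{hor2} Suppose that $\nu$ is fixed by an automorphism $g\neq\mathrm{id}$ with $g(K')=K'$ and $g(\xi)\in k^*\xi$. Then $k(\nu)\simeq K'$.
\end{enumerate}
\end{Lem}
\begin{proof}
(\ref{hor1}): Otherwise the residue field of $\nu|_{K'}$ has transcendence degree smaller than $\trdeg_kK'=\trdeg_kk(\nu)$. Then $k(\nu)$ is ruled by Theorem~\ref{thm:ohm}.

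(\ref{hor2}): By (\ref{hor1}), the field $K'$ embeds equivariantly into $k(\nu)$, so $g$ is trivial on $K'$. Hence $g(\xi)=c\xi$ with $c\neq1$. If $\nu(\xi)=0$, then $g$ moves the residue of $\xi$. So $\nu$ is the point $0$ or the point $\infty$ of $\PP^1_{K'}$.
\end{proof}

\begin{Lem}\label{lem:exceptional}
In the situation of Theorem~\ref{thm:abh}, suppose that $R_0$ is a $k$-algebra. Let $g$ be a $k$-automorphism of $R_0$ of finite order prime to $p$ that preserves $\OO_\nu$. Then $(k(\nu),g)$ is split.
\end{Lem}
\begin{proof}
All the rings $R_i$ are regular and $g$-stable. Let $R$ be the last one different from $\OO_\nu$, with maximal ideal $\mm$ and residue field $\kappa$. Its dimension $e$ is at least $2$, and $\OO_\nu$ is the local ring at the generic point of the exceptional divisor of the blow-up of $\mm$. Thus, for any $\kappa$-basis $x_1,\dots,x_e$ of $\mm/\mm^2$, the field $k(\nu)$ is the purely transcendental extension $\kappa(x_2/x_1,\dots,x_e/x_1)$.

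The action of $g$ on $\mm/\mm^2$ is $k$-linear of order prime to $p$, so its eigenvectors span $\mm/\mm^2$. We may therefore choose the $x_i$ with $g(x_i)\in k^*x_i$. Now take $\xi=x_e/x_1$, and let $K'$ be generated over $\kappa$ by the remaining quotients.
\end{proof}

\subsection{Derivations and degrees}\label{ssec:degrees}

Let $Y\subset M$ be function fields with $\trdeg_YM=1$. We view $M$ as the function field of a regular projective curve over $Y$. For $a\in M$, we write $\deg a$ for the degree over $Y$ of its polar divisor $(a)_\infty$. If $a\neq0$, this is also the degree of its divisor of zeros. We have
\[
\deg(a\pm b)\leq\deg a+\deg b,\qquad\deg(a^e)=e\deg a\quad(e\geq1),
\]
and $\deg a=0$ if and only if $a$ is algebraic over $Y$.

\begin{Def}
Let $\partial$ be a $k$-derivation of $M$. An effective divisor $\Delta$ on the curve \emph{bounds} $\partial$ if $\nu(\partial a)\geq-\nu(\Delta)$ for every closed point $\nu$ and every $a\in\OO_\nu$. Here $\nu(\Delta)$ is the multiplicity of $\Delta$ at $\nu$.
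\end{Def}

\begin{Rmk}\label{rmk:bounds}
(1) Every $\partial$ is bounded by some divisor. Indeed, let $Y=k(y_1,\dots,y_e)$, and let $Y[a_1,\dots,a_m]$ be the ring of an affine chart. At each point of this chart, $\partial(\OO_\nu)$ lies in the $\OO_\nu$-module generated by the finitely many elements $\partial y_i$ and $\partial a_i$. Finitely many charts cover the curve.

(2) Let $M=Y(\xi)$. Consider $\xi\frac{d}{d\xi}$, together with the $k$-derivations of $Y$ extended by $\partial\xi=0$. They preserve $Y[\xi]$ and $Y[\xi^{-1}]$, so they are bounded by $\Delta=0$. They also span all $k$-derivations of $M$. As $k$ is perfect, an element of $M$ that is killed by all of them is a $p$-th power.
\end{Rmk}

The next lemma is the count of zeros of a derivative that underlies the Mason--Stothers inequality \cite{Mas84}.

\begin{Lem}\label{lem:mason}
Let $\Delta$ bound $\partial$. Suppose that $a,b\in M$ satisfy $\partial b=c\,a^e\,\partial a\neq0$, with $c\in k^*$ and $e\geq1$. Then
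\[
e\deg a\leq2\deg b+\deg\Delta.
\]
\end{Lem}
\begin{proof}
The divisor $E=\mathrm{div}(\partial b)+2(b)_\infty+\Delta$ is effective. This is clear where $b$ is regular, and at the poles of $b$ it follows from $\partial b=-b^2\partial(1/b)$. At a zero $\nu$ of $a$, we have
\[
\nu(E)\geq e\,\nu(a)+\nu(\partial a)+\nu(\Delta)\geq e\,\nu(a).
\]
Hence $e\deg a\leq\deg E=2\deg b+\deg\Delta$.
\end{proof}

\section{Cyclic covers that are not ruled}\label{sec:covers}

From now on, $r\geq7$ and $\ell\geq2$ are integers prime to $p$, and
\[
f(z,t)=z^{p^2}+t^{pr}+t=(z^p+t^r)^p+t.
\]
The plane curve $f=0$ is one of Segre's non-rectifiable lines \cite{Seg57}. To reach all dimensions, we iterate $f$.

\begin{Def}
Put $f_0=t$ and $f_i=f(z_i,f_{i-1})\in k[t,z_1,\dots,z_i]$ for $i\geq1$. In other words,
\begin{equation}\label{eq:tower}
f_i=w_i^p+f_{i-1},\qquad\text{where}\quad w_i=z_i^p+f_{i-1}^r.
\end{equation}
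For $j\geq1$, we define
\[
D_{j,\ell,r}=\{(s,t,z_1,\dots,z_j)\in\A^{j+2}\mid s^\ell=f_j\}.
\]
\end{Def}

We have $df_j=dt$. So $f_j$ is square-free, and $D_{j,\ell,r}$ is smooth and irreducible. We denote its function field by $L_{j,\ell,r}$. It is a finite separable extension of $k(t,z_1,\dots,z_j)$. In particular, $t$ is not a $p$-th power in $L_{j,\ell,r}$, nor in any purely transcendental extension of it.

\begin{Lem}\label{lem:height}
Let $Y\subset M$ be as in Section~\ref{ssec:degrees}, and suppose that $L_{j,\ell,r}\subset M$. Let $\partial$ be a derivation of $M$ with $\partial t\neq0$, bounded by a divisor of degree $\delta$. Then
\[
(r-6)\deg f_{j-1}\leq3\delta.
\]
If $\delta=0$, then every element of $L_{j,\ell,r}$ is algebraic over $Y$.
\end{Lem}
\begin{proof}
Write $d_i=\deg f_i$. By \eqref{eq:tower}, we have $\partial f_i=\partial t\neq0$ for all $i$, and
\[
\partial w_i=rf_{i-1}^{r-1}\,\partial f_{i-1},\qquad 2\deg w_i\leq p\deg w_i\leq d_i+d_{i-1}.
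\]
Lemma~\ref{lem:mason} gives $(r-1)d_{i-1}\leq2\deg w_i+\delta$, and therefore
\begin{equation}\label{eq:up}
(r-2)d_{i-1}\leq d_i+\delta\qquad(1\leq i\leq j).
\end{equation}
On the other hand, $\partial f_{j-1}=\partial f_j=\ell s^{\ell-1}\partial s$. Applying Lemma~\ref{lem:mason} to $a=s$ and $b=f_{j-1}$, we get
\begin{equation}\label{eq:down}
d_j=\ell\deg s\leq2(\ell-1)\deg s\leq4d_{j-1}+2\delta.
\end{equation}
The first claim follows from \eqref{eq:down} and the case $i=j$ of \eqref{eq:up}.

Suppose that $\delta=0$. Then $d_{j-1}=0$ because $r\geq7$, and \eqref{eq:up} and \eqref{eq:down} show that all $d_i$ vanish. So all $f_i$ are algebraic over $Y$, including $f_0=t$ and $f_j=s^\ell$. By \eqref{eq:tower}, so are the $w_i$ and the $z_i$.
\end{proof}

\begin{Prop}\label{prop:notruled}
Fix $j\geq1$ and $\ell$.
\begin{enumerate}
\item\label{nr1} The field $L_{j,\ell,r}$ is neither ruled nor stably rational.
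\item\label{nr2} A given function field is isomorphic to $L_{j,\ell,r}$ for at most finitely many $r$.
\end{enumerate}
\end{Prop}
\begin{proof}
(\ref{nr1}): Write $L=L_{j,\ell,r}$. Suppose that $L\subset Y(\xi)$ and that $t$ is not a $p$-th power in $Y(\xi)$. Then Remark~\ref{rmk:bounds}(2) and Lemma~\ref{lem:height} show that $L\subset Y$. This excludes $L=Y(\xi)$.

If a purely transcendental extension of $L$ were equal to a rational function field $k(x_1,\dots,x_m)$, then the same statement would give $L\subset k(x_b\mid b\neq a)$ for every $a$. The intersection of these fields is $k$, which is absurd.

(\ref{nr2}): Let $M$ be a function field. Choose a transcendence basis $x_1,\dots,x_m$ and a basis $\partial_1,\dots,\partial_m$ of the space of its $k$-derivations. Put $Y_a=k(x_b\mid b\neq a)$. By Remark~\ref{rmk:bounds}(1), there is an integer $\delta$ such that, for all $a$ and $c$, the derivation $\partial_c$ is bounded by a divisor of degree at most $\delta$ on the curve defined by $M/Y_a$.

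Suppose that $M\simeq L_{j,\ell,r}$. Then $\partial_ct\neq0$ for some $c$. Moreover, $f_{j-1}$ is transcendental over some $Y_a$, since otherwise its minimal polynomial over $k(x_1,\dots,x_m)$ would have coefficients in $\bigcap_aY_a=k$. Over this $Y_a$ we have $\deg f_{j-1}\geq1$, and Lemma~\ref{lem:height} yields $r\leq6+3\delta$.
\end{proof}

\section{Hypersurfaces whose cylinders are affine spaces}

In this section we construct the affine spaces on which our groups act. The first lemma is Asanuma's construction \cite{Asa87} (see also \cite[Theorem 1.1]{Gup14}). We include a proof, because we need several coefficients $c_i$ and a formula for $t$.

\begin{Lem}\label{lem:asanuma}
Let $R$ be a $k$-algebra, let $c_1,\dots,c_d\in R$, and put
\[
A=R[z,t,a_1,\dots,a_d]\Big/\Big(f(z,t)-\sum_i c_ia_i\Big).
\]
Then $A[b_1,\dots,b_d]$ is a polynomial ring over $R$ in $2d+1$ variables $\theta,a_i',b_i'$, in which
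\[
t=\theta^{p^2}+\sum_ic_ib_i'.
\]
\end{Lem}
\begin{proof}
Put
\[
w=z^p+t^r,\qquad\lambda=-z-(-w)^r,\qquad\alpha(\theta)=-\theta-\theta^{pr},\qquad\beta(\theta)=\theta^{p^2}.
\]
Substituting $(z,t)=(\alpha(\theta),\beta(\theta))$ gives $w=-\theta^p$, $f=0$ and $\lambda=\theta$. Conversely, modulo $f$ we have $-w^p\equiv t$. Hence $\lambda^p\equiv-z^p-t^r=-w$, and so $\alpha(\lambda)\equiv z$ and $\beta(\lambda)\equiv t$. Therefore the two pairs
\[
(h_1,h_2)=(f,\ \theta-\lambda)\qquad\text{and}\qquad(z',t')=(z-\alpha(\theta),\ t-\beta(\theta))
\]
generate the same ideal $I$ of $P=k[z,t,\theta]=k[z',t',\theta]$.

Choose a $2\times2$ matrix $B$ over $P$ with $(h_1,h_2)^{\mathsf T}=B\,(z',t')^{\mathsf T}$. Both pairs are bases of $I/I^2$, which is free of rank two over $P/I=k[\theta]$. So $\det B\in k^*+I$. For $e_1,e_2\in P$, we may add $e_i\cdot(t',-z')$ to the $i$-th row of $B$, and this changes $\det B$ by $e_1h_2-e_2h_1$. We may thus assume that $\det B\in k^*$.

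Now
\[
A[b_1,\dots,b_d]\simeq R[z,t,\theta,a_1,\dots,a_d,b_1,\dots,b_d]\Big/\Big(h_1-\sum_ic_ia_i,\ h_2-\sum_ic_ib_i\Big),
\]
because the second relation eliminates $\theta$. In the new variables $(a_i',b_i')^{\mathsf T}=B^{-1}(a_i,b_i)^{\mathsf T}$, the two relations are equivalent to $z'=\sum c_ia_i'$ and $t'=\sum c_ib_i'$. These eliminate $z'$ and $t'$.
\end{proof}

\begin{Def}
For $j\geq1$, we define the affine conic bundle
\[
X_j=\{(x,y,t,z_1,\dots,z_j)\in\A^{j+3}\mid xy=f_j\},
\]
and we denote by $\sigma$ the involution of $X_j$ that exchanges $x$ and $y$.
\end{Def}

\begin{Rmk}
The involution $\sigma$ and the maps $(x,y)\mapsto(cx,c^{-1}y)$ generate a group $k^*\rtimes\Z/2\Z$, and $\sigma$ fixes a double cover of the base. This is the higher-dimensional form of the actions on conic bundle surfaces described in \cite{Bla09} and \cite[\S4]{RZ16}.
\end{Rmk}

\begin{Prop}\label{prop:X}
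Let $j\geq1$.
\begin{enumerate}
\item\label{X1} The variety $X_j$ is rational, and $X_j\times\A^1\simeq\A^{j+3}$.
\item\label{X2} If $p$ is odd, then $\sigma$ fixes exactly one divisorial valuation of $k(X_j)$ whose residue field is not ruled. This residue field is $L_{j,2,r}$.
\end{enumerate}
\end{Prop}
\begin{proof}
(\ref{X1}): We have $k(X_j)=E(x)$, where $E=k(t,z_1,\dots,z_j)$. Introduce a variable $\tau$ and write $X_j$ as
\[
xy=f(z_j,\tau),\qquad\tau=f_{j-1}.
\]
We apply Lemma~\ref{lem:asanuma} to the first equation, with $R=k[x]$, $d=1$ and $c_1=x$. It shows that the ring of $X_j\times\A^1$ is
\[
k[x,\theta,a',b',t,z_1,\dots,z_{j-1}]\big/\big(\theta^{p^2}+xb'-f_{j-1}\big).
\]
If $j=1$, the relation eliminates $t$, and we obtain $\A^4$. If $j\geq2$, then $f_{j-1}-\theta^{p^2}=f(z_{j-1}-\theta,f_{j-2})$. Taking $z_{j-1}-\theta$ as a new variable, we get $X_j\times\A^1\simeq X_{j-1}\times\A^2$, and we conclude by induction.

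(\ref{X2}): By Lemma~\ref{lem:horizontal}(\ref{hor1}), such a valuation is a closed point of $\PP^1_E$. The involution acts by $x\mapsto f_j/x$ and exchanges $0$ and $\infty$. So the only closed point that it fixes is $x^2=f_j$. The residue field of this point is $L_{j,2,r}$, which is not ruled by Proposition~\ref{prop:notruled}.
\end{proof}

\section{The non-linearisable subgroups}

The fixed divisor of $\sigma$ becomes ruled after taking the product with $\A^1$. To recover it, we let the automorphism act non-trivially on this factor and pass to a residue field twice.

\begin{Def}\label{def:Phi}
Let $g$ be an automorphism of a function field $K$. We denote by $\Phi(g)$ the set of isomorphism classes of the fields $k(\nu')$, where
\begin{enumerate}
\item $\nu$ is a divisorial valuation of $K$ preserved by $g$, the field $k(\nu)$ is rational over $k$, and $g$ induces on $k(\nu)$ an automorphism $\bar g$ of order exactly $2$;
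\item $\nu'$ is a divisorial valuation of $k(\nu)$ fixed by $\bar g$, and $k(\nu')$ is neither ruled nor stably rational.
\end{enumerate}
We call such a pair $(\nu,\nu')$ a \emph{flag} of $g$.
\end{Def}

The set $\Phi(g)$ depends only on the conjugacy class of $g$. Note that $g^2$ fixes $\nu$ for every flag $(\nu,\nu')$.

\begin{Lem}\label{lem:flag}
If $(\nu,\nu')$ is a flag of $g$, then $(k(\nu),\bar g)$ is not split.
\end{Lem}
\begin{proof}
Otherwise Lemma~\ref{lem:horizontal}(\ref{hor2}) gives $k(\nu)\simeq k(\nu')(\xi)$. Since $k(\nu)$ is rational, $k(\nu')$ would be stably rational.
\end{proof}

\begin{Prop}\label{prop:linear}
Let $n\geq2$, and let $g\in\PGL_{n+1}(k)$ have finite order prime to $p$, with $g^2\neq\mathrm{id}$. Then $\Phi(g)=\emptyset$.
\end{Prop}
\begin{proof}
Suppose that $(\nu,\nu')$ is a flag. Let $Z\subset\PP^n$ be the centre of $\nu$ and $d$ its codimension. The local ring $\OO_{\PP^n,Z}$ is regular and $g$-stable, and $k(\nu)$ has transcendence degree $d-1$ over $k(Z)$.

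If $d\geq2$, then $(k(\nu),\bar g)$ is split by Lemma~\ref{lem:exceptional}. If $d=1$, then $k(\nu)=k(Z)$, and $Z$ is fixed pointwise by $g^2\neq\mathrm{id}$. So $Z$ is a hyperplane. It is preserved by $g$, which is diagonalisable, and hence $(k(\nu),\bar g)$ is split again. Both cases contradict Lemma~\ref{lem:flag}.
\end{proof}

\begin{Prop}\label{prop:Phi}
Suppose that $p$ is odd. Let $N\geq4$ be even and prime to $p$, and let $\zeta\in k$ be a primitive $N$-th root of unity. Then the automorphism
\[
g_{j,r}\colon X_j\times\A^1\longrightarrow X_j\times\A^1,\qquad(q,u)\longmapsto(\sigma(q),\zeta u)
\]
has order $N$, and $\Phi(g_{j,r})$ consists of the single class $L_{j,2,r}$.
\end{Prop}
\begin{proof}
The order is $N$ because $N$ is even. Write $g=g_{j,r}$ and $F=k(X_j)$. Then $g^2$ is trivial on $F$ and multiplies $u$ by $\zeta^2\neq1$. The valuation $u=0$ has residue field $F$, on which $g$ induces $\sigma$. So $L_{j,2,r}\in\Phi(g)$ by Propositions~\ref{prop:X} and~\ref{prop:notruled}.

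Conversely, let $(\nu,\nu')$ be a flag of $g$. We have $\nu(u)\neq0$, since otherwise $g^2$ would move the residue of $u$.

Suppose that $\nu$ is not trivial on $F$. Then $\OO=\OO_\nu\cap F$ is a $g$-stable discrete valuation ring, with maximal ideal $\mm$ and residue field $\kappa$. We have
\[
\trdeg_k\kappa\leq\trdeg_kF-1=\trdeg_kk(\nu)-1\qquad\text{and}\qquad\trdeg_\kappa k(\nu)\leq1,
\]
so $\trdeg_\kappa k(\nu)=1$. Let $u'\in\{u,u^{-1}\}$ satisfy $\nu(u')>0$. The localisation of $\OO[u']$ at $(\mm,u')$ is a $g$-stable regular local ring of dimension $2$. It has residue field $\kappa$ and is dominated by $\nu$. By Lemma~\ref{lem:exceptional}, the pair $(k(\nu),\bar g)$ is split, which contradicts Lemma~\ref{lem:flag}.

Hence $\nu$ is trivial on $F$, and it is the point $0$ or the point $\infty$ of $\PP^1_F$. In both cases $(k(\nu),\bar g)\simeq(F,\sigma)$. Proposition~\ref{prop:X}(\ref{X2}) now gives $k(\nu')\simeq L_{j,2,r}$.
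\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Put $j=n-3$. By Proposition~\ref{prop:X}(\ref{X1}), each $r\geq7$ prime to $p$ gives an element $g_{j,r}\in\Aut(\A^n)$ of order $N$. It is not linearisable, by Propositions~\ref{prop:linear} and~\ref{prop:Phi}. Its conjugacy class in $\Bir(\PP^n)$ determines the field $L_{j,2,r}$. By Proposition~\ref{prop:notruled}(\ref{nr2}), each conjugacy class contains $g_{j,r}$ for only finitely many $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
In case (1), let
\[
W=\{x_1\cdots x_\ell=f(z,t)\}\times\A^1.
\]
The group $G=G_\ell$ acts by scaling and permuting the $x_i$, and we put $H=\Z/\ell\Z$. Lemma~\ref{lem:asanuma}, with $d=1$ and $c_1=x_1\cdots x_{\ell-1}$, gives $W\simeq\A^{\ell+2}$.

In case (2), let $x$ be an $\ell\times\ell$ matrix of variables, and let
\[
W=\{\det x=f(z,t)\}\times\A^\ell.
\]
The group $G=\SL_\ell\times\SL_\ell$ acts by $x\mapsto axb^{-1}$, and $H$ is the diagonal copy of $\SL_\ell$. We expand the determinant along the first row and apply Lemma~\ref{lem:asanuma} with $d=\ell$, the $c_i$ being the cofactors. This gives $W\simeq\A^{\ell^2+\ell+1}$.

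In both cases, put $W'=W\times\A^m$ with $m\geq0$. The reduced fixed locus $(W')^H$ is given by $x_1=\dots=x_\ell$, respectively by the condition that $x$ be scalar. It is therefore the product of $D_{1,\ell,r}$ with an affine space. Moreover, every $G$-orbit on which $f\neq0$ meets $(W')^H$. Indeed, if $s^\ell=f(z,t)\neq0$, then $x/s$ lies in $T$, respectively in $\SL_\ell$.

Suppose that a birational map $\varphi\colon W'\dashrightarrow\PP^e$ conjugates the action of $G$ into $\PGL_{e+1}(k)$. The largest open subset $U\subset W'$ on which $\varphi$ is an open immersion is $G$-stable. It contains a point with $f\neq0$, so $U^H$ is a non-empty open subset of $(W')^H$. The map $\varphi$ identifies $U^H$ with an open subset of $(\PP^e)^H$, which is a finite disjoint union of linear subspaces. Hence $(W')^H$ is rational, and $D_{1,\ell,r}$ is stably rational. This contradicts Proposition~\ref{prop:notruled}(\ref{nr1}).
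\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allp}]
Apply Theorem~\ref{thm:stable}(1) with $\ell=2$ if $p$ is odd and with $\ell=3$ if $p=2$. Then add variables on which the group acts trivially.
\end{proof}

\begin{center}$\ast\ast\ast$\end{center}

It remains to compare the fixed surface of \eqref{eq:example} with those that occur in characteristic zero.

\begin{Rmk}\label{rmk:known}
We use the following three results.
\begin{enumerate}
\item Let a finite group of order invertible in a ring $R$ act on a smooth separated $R$-scheme. Then the scheme of fixed points is smooth over $R$, and its formation commutes with base change \cite[\S3]{Edi92}.
\item The fixed locus of a finite $2$-group of automorphisms of $\C^n$ has the $\Z/2\Z$-homology of a point. This is Smith's theorem \cite[Chapter III]{Bre72}.
\item A smooth complex affine surface with the rational homology of a point is a rational surface. This is a theorem of Gurjar, Pradeep and Shastri, completed in \cite{GP99}.
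\end{enumerate}
\end{Rmk}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The automorphism \eqref{eq:example} is $g=g_{1,r}$. Its fixed locus is $\{x=y,\ u=0\}\simeq D_{1,2,r}$. Suppose that $\tilde g$ is a lift of finite order. Since $g$ has order $4$, the $2$-primary part of $\tilde g$ is also a lift of $g$. So we may assume that the order of $\tilde g$ is a power of $2$.

By Remark~\ref{rmk:known}(1), the fixed scheme $\mathcal D$ of $\tilde g$ is smooth over $R$, with special fibre $D_{1,2,r}$. In particular, its generic fibre $\mathcal D_K$ has a component of dimension $2$, where $K$ is the fraction field of $R$.

The automorphism $\tilde g$ is defined over a finitely generated subfield of $K$, which we embed into $\C$. By Remark~\ref{rmk:known}(2), the complex fixed locus is connected and has the $\Z/2\Z$-homology of a point. Its integral homology is finitely generated, so it also has the rational homology of a point. By Remark~\ref{rmk:known}(3), $\mathcal D_K$ is a geometrically rational surface.

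After replacing $R$ by its integral closure in a finite extension of $K$, we may assume that $\mathcal D_K$ has function field $K(\xi_1,\xi_2)$. The residue field of $R$ is still $k$. The special fibre of $\mathcal D$ defines a valuation of $K(\xi_1,\xi_2)$ with residue field $L_{1,2,r}$, of transcendence degree $2$ over $k$. The residue field of its restriction to $K(\xi_1)$ has transcendence degree at most $1$. By Theorem~\ref{thm:ohm}, the field $L_{1,2,r}$ is ruled. This contradicts Proposition~\ref{prop:notruled}(\ref{nr1}).
\end{proof}

\end{document}
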